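# On the Classification of Self-Similar White Noises and Scale-Invariant Sparse Modeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The innovation model describes a signal as a linear transformation of a white noise, that is, of a stationary random distribution with independent values at every point. We determine all the white noises on $\mathbb R^d$ that are self-similar, with no assumption of moments, regularity, or infinite divisibility. Each one is the sum of a Gaussian noise with polynomial spectrum and of finitely many derivatives of a vector of stable Lévy noises. In particular, a single nonzero test function with finite variance forces the noise to be Gaussian. The proof rests on a conservation law: at nonpositive scaling exponents, the low-order moments of the noise in a bounded region are determined by the noise outside. We then construct the corresponding self-similar sparse processes and identify the possible scaling limits of finitely dependent fields. Finally, we prove a central limit theorem for fields with short-range correlations that holds even when the variance tends to zero.

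**Keywords.** White noise - Self-similarity - Innovation model - Infinite divisibility - Central limit theorem.

**Mathematics Subject Classification.** 60G20 - 60G18 - 60E07 - 60F05.

## 1 Introduction

### 1.1 Scale Invariance in the Innovation Model

Natural images are approximately scale-invariant and far from Gaussian [MG01]. The innovation model accounts for such signals through an equation
$$\mathrm Ls=w,$$
where $\mathrm L$ is a linear operator and $w$ is a white noise [UT14]. Fageot, Amini, and Unser [FAU14] gave conditions for the existence of $s$ when $w$ is a Lévy noise. They obtained self-similar processes from fractional Laplacians and $\alpha$-stable noises with $\alpha\ge1$.

The non-Gaussian examples have infinite variance, unlike many other self-similar fields [Dob79]. One may hope to remove this drawback by going beyond Lévy noises, since the model only asks that $w$ be stationary with independent values at every point. The usual derivation of infinite divisibility from these two properties tests $w$ against indicator functions, which is impossible already for the derivative of a Gaussian white noise. The representation theorems of Gelfand and Vilenkin [GV64] and of Rao [Rao71] start from a characteristic functional of a prescribed local form. We are thus led to ask for the list of *all* self-similar white noises.

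Suppose that dilating a test function by $\lambda$ multiplies the observation by $\lambda^H$ in law. The main difficulty is the case $H\le0$, in which cutting a test function into small pieces does not produce small random variables. This case is the relevant one for images: the Laplacian of a scale-invariant planar field has $H=0$.

### 1.2 Contributions

**a) Classification of the self-similar white noises**

We prove that every self-similar white noise is infinitely divisible (Proposition 1), and we compute its characteristic functional (Theorem 2). The result holds for all $d\ge1$ and $H\in\mathbb R$. It implies that scale invariance, finite variance, and independence at every point are compatible only for Gaussian noises (Corollary 1).

We separate the jumps from the Gaussian part with a variant of the Chen–Stein method [Che75] and with Janson's cumulant criterion [Jan88]. The new point is that a rigidity property, in the sense of Ghosh and Peres [GP17], can replace the smallness of the summands that these methods normally require. We derive this property from scale invariance alone.

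**b) Self-similar sparse processes**

For every noise of the list, the equation $(-\Delta)^{\gamma/2}s=w$ has exactly one self-similar solution, provided that its Hurst exponent is not a nonnegative integer (Proposition 2). This includes the stable noises with $\alpha<1$, which the $L^p$-stable inverses of [SU12, FAU14] do not reach.

**c) Scaling limits without a non-degeneracy condition**

Stable limit theorems are known for Lévy-driven equations [FU19] and for finitely dependent fields under tail hypotheses [Hei86, JR99]. We show that every scaling limit of a finitely dependent stationary field belongs to our list, whatever the normalization (Corollary 2).

For fields with rapidly decaying cumulants, we also prove convergence (Theorem 3). The general central limit theorems in this setting require the variance to grow like a positive power of the scale [NS12, BYY19], or assume an identity for the higher correlations [KY24]. Theorem 3 needs neither. Such identities go back to the sum rules for Coulomb systems [MY80], and we deduce the ones we need from the variance.

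### 1.3 Outline

Section 2 contains the definitions and the classical tools. Section 3 establishes rigidity (Section 3.1) and the classification (Section 3.2), whose main step is deferred to Section 3.3. Section 4 treats sparse processes (Section 4.1) and scaling limits (Section 4.2).

## 2 Generalized Processes and White Noises

### 2.1 Definitions

A generalized process is a random element $w$ of the space $\mathcal D'$ of real distributions on $\mathbb R^d$. Its characteristic functional is $\widehat{\mathscr P}_w(\varphi)=\mathbb E\,e^{i\langle w,\varphi\rangle}$, for $\varphi\in\mathcal D$.

**Definition 1.** The process $w$ is a *white noise* if it is stationary and if $\langle w,\varphi\rangle$ and $\langle w,\psi\rangle$ are independent whenever $\varphi$ and $\psi$ have disjoint supports. It is *$H$-self-similar* if, for every $\lambda>0$, the process
$$\langle w_\lambda,\varphi\rangle=\lambda^{-H}\langle w,\varphi(\cdot/\lambda)\rangle$$
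has the law of $w$.

A symmetric $\alpha$-stable Lévy noise has $H=d/\alpha$, and each derivative lowers $H$ by one.

For an open set $U$, let $\mathcal F(U)$ be the completed $\sigma$-field generated by the $\langle w,\varphi\rangle$ with $\varphi\in\mathcal D(U)$. For a white noise, disjoint open sets give mutually independent $\sigma$-fields, by the Cramér–Wold device.

Distances on $\mathbb Z^d$ are measured in the maximum norm, and $A^r$ is the $r$-neighborhood of $A\subset\mathbb Z^d$. We set
$$U_x=x+(-1,1)^d,\qquad U_A=\bigcup_{x\in A}U_x,\qquad \mathcal F_A=\mathcal F(U_A),\qquad \mathcal G_A=\mathcal F(\mathbb R^d\setminus\overline{U_A}).$$
Thus $\mathcal F_A$ and $\mathcal G_A$ are independent, and $\mathcal F_{A'}\subset\mathcal G_A$ if $\operatorname{dist}(A,A')\ge2$. We fix $\chi\in\mathcal D(U_0)$ whose integer translates $\chi_x$ sum to $1$, and we write $\chi_A=\sum_{x\in A}\chi_x$. For finite $A$, we have $\chi_{A^1}=1$ near $\overline{U_A}$.

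### 2.2 Infinite Divisibility and Cumulants

A generalized process is *infinitely divisible* if all its finite-dimensional marginals are. We use the following facts [Par67, Sat99].

- On a separable Hilbert space, weak limits of infinitely divisible laws are infinitely divisible.
- Such a law has a Lévy–Khintchine representation, with a unique Gaussian covariance and a unique Lévy measure $\Lambda$, and $\int\min(1,\|u\|^2)\,\Lambda(du)<\infty$.
- On $\mathbb R^2$, independent coordinates have a diagonal Gaussian covariance and a Lévy measure carried by the axes.
- On $\mathbb R$, the variance is finite if and only if the Lévy measure has a finite second moment.

The joint cumulant $\kappa(X_1,\dots,X_n)$ is multilinear and is a fixed linear combination of products of moments. It vanishes if the variables split into two independent groups. We write $\kappa_n(X)=\kappa(X,\dots,X)$.

**Theorem 1** (Janson [Jan88, Theorem 1]). *Let $X_j$ be real random variables with all moments, whose means and variances converge to $\mu$ and $\sigma^2$. If, for some $n_0$, we have $\kappa_n(X_j)\to0$ for every $n\ge n_0$, then $X_j$ converges in law to $\mathcal N(\mu,\sigma^2)$.*

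## 3 The Classification

Throughout this section, $k$ is the least nonnegative integer such that $H+k>0$.

### 3.1 Regularity and Rigidity

Let $w$ be an $H$-self-similar white noise. For an integer $\ell\ge k$, define
$$Y_x=\sup\{|\langle w,\psi\rangle| : \psi\in\mathcal D(U_x),\ \|\psi\|_{C^\ell}\le1\}.$$
Let $\mathcal H_N$ be the Hilbert space of distributions $u$ such that $(1+|\cdot|^2)^{-N/2}u$ is in the Sobolev space of order $-N$.

**Lemma 1** (Polynomial tails). *There exist $\ell\ge k$, $c\in(0,1]$, and $C$ such that $\mathbb P(Y_x>y)\le Cy^{-c}$ for all $y>0$. For $N$ large, $\|w\|_{\mathcal H_N}$ has a finite moment of some positive order.*

*Proof.* Distributions have finite order on bounded sets, so $\mathbb P(Y_0\le z)\ge1/2$ for some $\ell\ge k$ and $z>0$. The cube $(-n,n)^d$ contains $n^d$ disjoint translates of $U_0$. If $\psi$ is supported in one of them, then $\psi(n\,\cdot)\in\mathcal D(U_0)$ and $\|\psi(n\,\cdot)\|_{C^\ell}\le n^\ell\|\psi\|_{C^\ell}$.

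By self-similarity, the maximum of $n^d$ independent copies of $Y_0$ is therefore at most $n^{H+\ell}z$ with probability at least $1/2$. Hence
$$\mathbb P(Y_0>n^{H+\ell}z)\le n^{-d}\log2,$$
which proves the first claim. The second follows from $\|w\|_{\mathcal H_N}\le C\sum_x(1+|x|)^{-N}Y_x$, valid for $N>\ell+d/2$, by raising both sides to a power smaller than $c$. ∎

**Lemma 2** (Rigidity). *Suppose that $\psi\in\mathcal D$ coincides near a compact set $K$ with a polynomial of degree less than $k$. Then $\langle w,\psi\rangle$ is $\mathcal F(\mathbb R^d\setminus K)$-measurable.*

*Proof.* Take $\theta\in\mathcal D$ equal to $1$ on the unit ball. For a homogeneous polynomial $P$ of degree $j<k$, so that $j+H\le0$, set
$$Z_l=\langle w,P\,\theta(2^{-l}\cdot)\rangle,\qquad l\in\mathbb Z.$$
It is enough to show that $Z_l$ is measurable with respect to $\mathcal T_l=\mathcal F(\{|x|>2^{l-1}\})$. Indeed, for $l$ large, $\psi$ differs from a sum of such test functions by a function that vanishes near $K$. Note that $Z_{l'}-Z_l$ is $\mathcal T_l$-measurable for $l'>l$.

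If $j+H<0$, then $Z_{l'}$ has the law of $2^{l'(j+H)}Z_0$. It tends to $0$ in probability, and the claim follows.

If $j+H=0$, the sequence $(Z_l)$ is stationary. Fix $\tau\in\mathbb R$. By the mean ergodic theorem, the averages
$$\frac1n\sum_{l=1}^ne^{i\tau Z_l}\qquad\text{and}\qquad\frac1n\sum_{l=1}^ne^{i\tau Z_{-l}}$$
have the same limit $\Theta$ in $L^2$. The second expression shows that $\Theta$ is $\mathcal F(U)$-measurable for every neighborhood $U$ of $0$.

Repeat the construction around a point $x_0\ne0$ to obtain $Z_l'$ and $\Theta'$. The difference $Z'_l-Z_l$ has the law of $\langle w,(P\theta)(\cdot-2^{-l}x_0)-P\theta\rangle$, which tends to $0$ as $l\to+\infty$. The first expression thus gives $\Theta'=\Theta$. Since these two variables are independent, $\Theta$ is the constant $\mathbb E\,e^{i\tau Z_0}$, which is nonzero for small $\tau$. Finally,
$$\Theta\,e^{-i\tau Z_l}=\lim_{n\to\infty}\frac1n\sum_{l'=l+1}^{l+n}e^{i\tau(Z_{l'}-Z_l)}$$
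is $\mathcal T_l$-measurable for all small $\tau$. Hence so is $Z_l$. ∎

### 3.2 Self-Similar White Noises

The key fact is the following one, proved in Section 3.3.

**Proposition 1.** *Every self-similar white noise is infinitely divisible.*

For an integer $N$, let $\mathrm J\varphi=(\partial^\beta\varphi)_{|\beta|\le N}$. On vectors $a=(a_\beta)_{|\beta|\le N}$, define the dilations $D_\lambda a=(\lambda^{H+|\beta|}a_\beta)$.

**Theorem 2** (Classification). *A generalized process $w$ is an $H$-self-similar white noise if and only if, for some $N$,*
$$\widehat{\mathscr P}_w(\varphi)=\exp\Big(-\frac12\int_{\mathbb R^d}q(\xi)|\widehat\varphi(\xi)|^2d\xi+\int_{\mathbb R^d}f(\mathrm J\varphi(x))\,dx\Big),\tag{1}$$
*where*

1. *$q$ is zero or an even, nonnegative, homogeneous polynomial of degree $d-2H$;*
2. *$f$ is a multivariate Lévy exponent without Gaussian part, whose Lévy measure satisfies $V(D_\lambda B)=\lambda^{-d}V(B)$ for all $\lambda>0$ and all Borel sets $B$;*
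3. *the restriction $f_0$ of $f$ to the axis $\beta=0$ satisfies $\lambda^df_0(\lambda^{-H}\omega)=f_0(\omega)$ for all $\lambda>0$.*

*The marginal of $V$ on the coordinate $a_\beta$ vanishes away from $0$ unless $H+|\beta|>d/2$. When it does not vanish, it is a stable Lévy measure of index $d/(H+|\beta|)$.*

*Proof.* Let $w$ be an $H$-self-similar white noise. By Lemma 1, it takes its values in some $\mathcal H_N$. It is the limit of its finite-dimensional projections along a basis defined by test functions, so Proposition 1 shows that its law on $\mathcal H_N$ is infinitely divisible. Let $\Gamma$ be its Gaussian covariance and $\Lambda$ its Lévy measure. By uniqueness, both are invariant under translations and under the maps $u\mapsto u_\lambda$.

If $\varphi$ and $\psi$ have disjoint supports, then $\Gamma(\varphi,\psi)=0$ and $\langle u,\varphi\rangle\langle u,\psi\rangle=0$ for $\Lambda$-almost every $u$. The first property shows that $\Gamma$ is given by a positive-definite distribution supported at the origin. Hence $\Gamma(\varphi,\varphi)=\int q|\widehat\varphi|^2$ for an even polynomial $q\ge0$, and scaling gives condition 1.

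We apply the second property to a countable family of test functions that is dense on each ball with rational center and radius. It shows that $\Lambda$-almost every $u$ is supported at a single point $x$. As $u\in\mathcal H_N$, it has the form $\varphi\mapsto\langle a,\mathrm J\varphi(x)\rangle$. Its norm is comparable to $|a|$ when $x$ stays in a compact set. Translation invariance then gives $\Lambda=dx\otimes V(da)$, with $\int\min(1,|a|^2)\,V(da)<\infty$.

The map $u\mapsto u_\lambda$ acts by $(x,a)\mapsto(x/\lambda,D_\lambda^{-1}a)$, which gives condition 2. The remaining linear term of the Lévy–Khintchine formula is translation-invariant, hence a multiple of $\int\varphi$, and we include it in $f$. This proves (1).

Now consider any functional (1) that satisfies conditions 1 and 2. It clearly describes a white noise. Condition 2 gives $\lambda^df(D_\lambda^{-1}\omega)=f(\omega)+i\langle b_\lambda,\omega\rangle$ for some vector $b_\lambda$. Derivatives of $\varphi$ integrate to zero, so
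$$\widehat{\mathscr P}_{w_\lambda}(\varphi)=\widehat{\mathscr P}_w(\varphi)\exp\Big(i\,b_{\lambda,0}\int\varphi\Big).$$
Self-similarity is thus equivalent to $b_{\lambda,0}=0$ for all $\lambda$, which is condition 3.

Finally, $V(\pm a_\beta>\lambda^{H+|\beta|}r)=\lambda^{-d}V(\pm a_\beta>r)$ for $r>0$. A nonzero Lévy measure on $\mathbb R$ has this property only if $H+|\beta|>0$ and it is stable with index $d/(H+|\beta|)<2$. ∎

**Corollary 1.** *If $w$ is a self-similar white noise and $\langle w,\varphi\rangle$ has finite variance for one $\varphi\ne0$, then $w$ is Gaussian.*

*Proof.* By Plancherel's identity, $a\mapsto\int\langle a,\mathrm J\varphi(x)\rangle^2dx$ is a positive-definite quadratic form. Finite variance therefore gives $\int|a|^2V(da)<\infty$. Since the marginals of $V$ are stable, $V=0$. ∎

**Comparison with stable Lévy noises.** Condition 2 says that $V$ is operator-stable in the sense of Sharpe [Sha69]. The noise itself need not be stable. For example,
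$$\exp\Big(-\int|\nabla\varphi|^2-\int|\Delta\varphi|\Big)$$
defines a white noise on $\mathbb R^2$ with $H=0$, which combines a Gaussian part and a Cauchy part. Every functional (1) is continuous and positive-definite on $\mathcal D$, so all of them occur, by the Minlos–Bochner theorem [GV64].

### 3.3 Infinite Divisibility

This section is devoted to the proof of Proposition 1. Fix $\varphi=(\varphi_1,\dots,\varphi_p)\in\mathcal D^p$. For $R$ large, set
$$\Phi=R^{-H}\varphi(\cdot/R),\qquad S=\langle w,\Phi\rangle.$$
The law of $S$ is that of $\langle w,\varphi\rangle$ for every $R$. We shall approximate it by the convolution of a compound Poisson law and a Gaussian law. With $\ell$ and $c$ from Lemma 1, let
$$\varepsilon=R^{-(H+k)/2},\qquad \eta=\varepsilon^c,\qquad t=\eta^{1/4},\qquad M=R^{|H|}/\varepsilon .$$
These are fixed powers of $R$, and $\varepsilon\le\eta\le t\to0$. We also use a large integer $L$. Constants may depend on $w$, $\varphi$, $L$, and the order of a cumulant, but never on $R$.

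Let $T_x\psi$ be the Taylor polynomial of $\psi$ at $x$ of degree less than $k$, with $T_x=0$ if $k=0$. The derivatives of $\Phi$ of order at least $k$ are $O(\varepsilon^2)$. For $y$ at bounded distance from $x$, Taylor's formula gives
$$\|\Phi-T_x\Phi\|_{C^\ell(U_y)}\le C\varepsilon^2.\tag{2}$$

A site $x\in\mathbb Z^d$ is *active* if $Y_x>1/\varepsilon$. This event belongs to $\mathcal F_{\{x\}}$ and has probability at most $C\eta$. If $y$ is inactive and at bounded distance from $x$, then (2) yields
$$|\langle w,\chi_y(\Phi-T_x\Phi)\rangle|\le C\varepsilon.\tag{3}$$

Join two sites when their distance is at most $L$. A *cluster* is a connected component of the active sites. A *shape* is a nonempty connected set $A$ of at most $L$ sites. We let $x_A$ be its lexicographically first site and write $T_A=T_{x_A}$. The event that $A$ is a cluster is
$$E_A=\{\text{all of }A\text{ is active, and all of }A^L\setminus A\text{ is inactive}\}\in\mathcal F_{A^L}.$$
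The *charge* and the *jump* of $A$ are
$$Q_A=\max_{|\beta|<k}|\langle w,\chi_A\,(\cdot-x_A)^\beta\rangle|,\qquad J_A=\langle w,\chi_A(\Phi-T_A\Phi)\rangle,$$
with $Q_A=0$ if $k=0$. Only $O(R^d)$ shapes can have a nonzero jump.

**Lemma 3** (Control of the clusters). *There is a constant $C_1$ with the following property. Let $\mathcal N_x$ be the event that $x$ lies in a cluster of more than $L$ sites, or in a cluster $A$ of at most $L$ sites with $Q_A>C_1/\varepsilon$. Then $\mathbb P(\mathcal N_x)\le C\eta^{L/2^d}$.*

*Proof.* In the first case, $x$ belongs to a connected set of $L+1$ active sites. There are boundedly many such sets. Each contains at least $L/2^d$ sites that are congruent modulo $2$, and these are active independently.

In the second case, fix $A$ and $\beta$, and set $Z_l=\langle w,\chi_{A^l}(\cdot-x_A)^\beta\rangle$ for $0\le l\le L$. The variable $Z_l$ is $\mathcal F_{A^l}$-measurable, while $Z_{l+1}$ is $\mathcal G_{A^l}$-measurable by Lemma 2. Hence $Z_0,\dots,Z_L$ are independent. By Lemma 1, each exceeds $1/\varepsilon$ in absolute value with probability at most $C\eta$.

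On $E_A$, we have $|Z_l-Z_0|\le(C_1-1)/\varepsilon$ for a suitable $C_1$. Thus, $|Z_0|>C_1/\varepsilon$ forces $|Z_l|>1/\varepsilon$ for all $l$, which has probability at most $C\eta^{L+1}$. ∎

We first remove the large jumps. Define
$$B_A=E_A\cap\{|J_A|>t\},\qquad I_A=J_A\mathbf 1_{B_A},\qquad \nu(\tau)=\sum_A\mathbb E\big[e^{i\langle\tau,I_A\rangle}-1\big].$$
Note that $e^{\nu}$ is the characteristic function of a compound Poisson law.

**Lemma 4** (The Poisson part). *Suppose that $R^d\eta^{L-1}\le1$. For $R$ large and all $\tau\in\mathbb R^p$,*
$$\Big|\mathbb E\,e^{i\langle\tau,S\rangle}-e^{\nu(\tau)}\,\mathbb E\,e^{i\langle\tau,S-\sum_AI_A\rangle}\Big|\le C(1+|\tau|)\,\eta^{1/4}.$$

*Proof.* We proceed in three steps, with $r=2L+2$.

(1) *Large jumps are isolated.* For $0\le l\le L$, let $B_{A,l}\in\mathcal F_{A^l}$ be the event that $A$ is active, $|J_A|>t$, and $A^l\setminus A$ is inactive. Let $p_l$ be its probability, so that $p_L=\mathbb P(B_A)$. For $l\ge1$, we have $B_{A,l}\subset B_{A,l-1}$, and the latter event is independent of the sites outside $A^l$. Therefore
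$$\mathbb P(B_{A,l}\text{ and some site of }A^r\setminus A^l\text{ is active})\le C\eta\,p_{l-1}.$$
It follows that $p_l\le p_L+C\eta p_{l-1}$. Iterating gives $p_{L-1}\le2p_L+C\eta^{L-1}$ for $R$ large. The case $l=L$ of the display then yields
$$\mathbb P(B_A\text{ and some site of }A^r\setminus A\text{ is active})\le C\eta\,\mathbb P(B_A)+C\eta^L.\tag{4}$$

(2) *Interpolation.* Let $\mathcal A$ be any family of shapes among the $O(R^d)$ relevant ones. In this step, all sums, including $\nu$, are restricted to $\mathcal A$. Put $\mu=\sum_A\mathbb P(B_A)$.

Take independent Bernoulli variables $\sigma_A$ of mean $z\in[0,1]$, independent of $w$, and set
$$S_z=S-\sum_A(1-\sigma_A)I_A,\qquad\Psi(z)=\mathbb E\,e^{i\langle\tau,S_z\rangle}.$$
Then
$$\Psi'(z)=\sum_A\mathbb E\big[(e^{i\langle\tau,I_A\rangle}-1)\,e^{i\langle\tau,S_z-\sigma_AI_A\rangle}\big].$$
For each $A$, introduce
$$S^A=\langle w,\Phi-\chi_{A^r}(\Phi-T_A\Phi)\rangle-\sum_{\operatorname{dist}(A',A)>r}(1-\sigma_{A'})I_{A'}.$$
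The test function here equals $T_A\Phi$ near $\overline{U_{A^L}}$. By Lemma 2, $S^A$ is measurable with respect to $\mathcal G_{A^L}$ and the Bernoulli variables. Hence it is independent of $I_A$.

If $B_A$ occurs and $A^r\setminus A$ is inactive, no other cluster meets $A^r$, and (3) gives $|S_z-\sigma_AI_A-S^A|\le C\varepsilon$. If all of $A^r$ is inactive, which has probability at least $1-C\eta$, then $|S_z-S^A|\le C\varepsilon$. Together with (4), this shows that the term of index $A$ in $\Psi'(z)$ equals
$$\mathbb E\big[e^{i\langle\tau,I_A\rangle}-1\big]\Psi(z)+O\big((1+|\tau|)\,\eta\,\mathbb P(B_A)+\eta^L\big).$$
We sum over $A$ and integrate the resulting differential equation. Since $\operatorname{Re}\nu\le0$, we obtain
$$|\Psi(1)-e^{\nu(\tau)}\Psi(0)|\le C(1+|\tau|)\,\eta\,(1+\mu).\tag{5}$$

(3) *There are few large jumps.* It remains to show that the full family has $\mu\le\eta^{-3/4}$ for $R$ large. Otherwise, some subfamily has $\eta^{-3/4}<\mu\le\eta^{-3/4}+1$.

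The law of $S$ is fixed, so $|\Psi(1)|\ge1/2$ for $\tau$ in a fixed ball around $0$. By (5), the subfamily satisfies $-\operatorname{Re}\nu(\tau)\le\log4$ on this ball. The average of $1-\cos\langle\tau,v\rangle$ over the ball is at least $c_0\min(1,|v|^2)$ for some $c_0>0$. Thus $c_0t^2\mu\le\log 4$. This is impossible for large $R$, because $t^2\mu\ge\eta^{-1/4}$. ∎

We now turn to what is left after the removal.

**Lemma 5** (Control of the cumulants). *There is a bounded random vector $G$ such that $\mathbb P(G\ne S-\sum_AI_A)\le CR^d\eta^{L/2^d}$ and, for every $n\ge2$ and every unit vector $e$,*
$$|\kappa_n(\langle e,G\rangle)|\le CR^d\big(Mt^{n-1}+M^n\eta^{L/2^d}\big).$$

*Proof.* For a smooth function $\psi$, define
$$\zeta_x(\psi)=\mathbf 1_{\{x\text{ inactive}\}}\langle w,\chi_x\psi\rangle+\sum_{A:\,x_A=x}\mathbf 1_{E_A\cap\{Q_A\le C_1/\varepsilon\}}\langle w,\chi_AT_A\psi\rangle,$$
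$$W_x=\sum_{A:\,x_A=x}J_A\mathbf 1_{E_A\setminus B_A}.$$
Then $|\zeta_x(\psi)|\le C\varepsilon^{-1}\|\psi\|_{C^\ell(U_x)}$ and $|W_x|\le t$. Set $X_x=\zeta_x(\Phi)+W_x$ and $G=\sum_xX_x$. This sum has $O(R^d)$ nonzero terms.

We have $\langle w,\chi_A\Phi\rangle=\langle w,\chi_AT_A\Phi\rangle+J_A$. Hence $G=S-\sum_AI_A$ unless $\mathcal N_x$ occurs for one of $O(R^d)$ sites. Lemma 3 gives the first claim.

For the second claim, we project on $e$ and omit it from the notation. With $D=L^2$, the variables $\zeta_y(\psi)$ and $W_y$ are $\mathcal F_{\{y\}^D}$-measurable. A joint cumulant of $n$ such variables, one of which is attached to $x$, vanishes unless all are attached to sites within distance $r_n=n(2D+2)$ of $x$. Thus $\kappa_n(G)$ is the sum over $x$ of
$$\sum_{y_2,\dots,y_n\in\{x\}^{r_n}}\kappa(X_x,X_{y_2},\dots,X_{y_n}).\tag{6}$$

Fix $x$, put $P=T_x\Phi$, and write
$$X_y=\zeta_y(P)+X_y',\qquad X'_y=\zeta_y(\Phi-P)+W_y.$$
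At bounded distance from $x$, we have $|X'_y|\le Ct$ by (2), while $|X_y|$ and $|\zeta_y(P)|$ are at most $CM$. Expand the last $n-1$ arguments of (6). The terms that contain only variables $X'_y$ in these positions contribute $O(Mt^{n-1})$.

In every other term of the expansion, select one position that carries $\zeta_y(P)$. Freeze the remaining arguments $O_1,\dots,O_{n-1}$ and sum over $y$. We may extend this sum to $K=\{x\}^{r_n+2D+2}$, since the added cumulants vanish. We obtain
$$\kappa(O_1,\dots,O_{n-1},\Sigma),\qquad\Sigma=\sum_{y\in K}\zeta_y(P).$$
The $O_j$ are $\mathcal F_{K_0}$-measurable, where $K_0=\{x\}^{r_n+D}$. Compare $\Sigma$ with
$$Z=\langle w,\chi_KP\rangle+\sum_A\mathbf 1_{E_A}\big(\mathbf 1_{\{x_A\in K\}}\langle w,\chi_AP\rangle-\langle w,\chi_{A\cap K}P\rangle\big).$$
Because $T_AP=P$, we have $Z=\Sigma$ outside $\bigcup_{y\in K}\mathcal N_y$.

Moreover, $Z$ is $\mathcal G_{K_0}$-measurable. For its first term, this is Lemma 2. In the sum, only shapes that meet both $K$ and its complement contribute, and they satisfy $\operatorname{dist}(A^L,K_0)\ge2$.

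Truncate $Z$ at the deterministic bound $CM$ satisfied by $|\Sigma|$. The truncated variable is independent of $(O_1,\dots,O_{n-1})$, so their joint cumulant is zero. It differs from $\Sigma$ with probability at most $C\eta^{L/2^d}$. Hence
$$|\kappa(O_1,\dots,O_{n-1},\Sigma)|\le CM^n\eta^{L/2^d}.$$
There are boundedly many such terms for each $x$. Summing over $x$ completes the proof. ∎

*Proof of Proposition 1.* Choose $n_0\ge3$ such that $R^dMt^{n_0-1}\to0$. This choice does not depend on $L$. For each $j\ge n_0$, take $L$ so large that $R^dM^j\eta^{L/2^d}\to0$ and Lemma 4 applies, and then take $R$ large. Lemmas 4 and 5 provide $\nu_j$ and $G_j$ such that
$$\big|\mathbb E\,e^{i\langle\tau,S\rangle}-e^{\nu_j(\tau)}\,\mathbb E\,e^{i\langle\tau,G_j\rangle}\big|\le1/j\qquad(|\tau|\le j),\tag{7}$$
and $|\kappa_n(\langle e,G_j\rangle)|\le1/j$ for $n_0\le n\le j$ and $|e|=1$.

Fix $e$, and let $v_j$ be the standard deviation of $\langle e,G_j\rangle$. Along any subsequence on which $v_j$ is bounded below, Theorem 1 shows that $\langle e,G_j-\mathbb EG_j\rangle/v_j$ tends to $\mathcal N(0,1)$. If $v_j\to\infty$ along a subsequence, then (7) at $\tau=e/v_j$ gives $1\le e^{-1/2}$. Hence $(v_j)$ is bounded.

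Consider subsequences on which $v_j$ converges, using Chebyshev's inequality when the limit is zero. We find that, for every $\tau$,
$$\mathbb E\,e^{i\langle\tau,G_j\rangle}-\exp\big(i\langle\tau,\mathbb EG_j\rangle-\tfrac12\operatorname{Var}\langle\tau,G_j\rangle\big)\longrightarrow0 .$$
By (7), the characteristic function of $\langle w,\varphi\rangle$ is a pointwise limit of infinitely divisible characteristic functions. Its law is therefore infinitely divisible. ∎

## 4 Applications

### 4.1 Self-Similar Sparse Processes

We say that $s$ has Hurst exponent $h$ if $\lambda^{-h}s(\lambda\,\cdot)$ has the law of $s$ for all $\lambda>0$. If $\mathrm L$ is a homogeneous constant-coefficient differential operator of order $\gamma$, then $\mathrm Ls$ is self-similar with $H=h+d-\gamma$. Theorem 2 thus lists all the innovations that such a process can have. By Corollary 1, *if $s$ has finite variance and $\mathrm Ls$ is not Gaussian, then $\mathrm Ls$ is not a white noise.*

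In the other direction, every noise of the list drives a self-similar process. We use the standard device of correcting the low frequencies by a Taylor polynomial, as in [SU12]. Let $\mathcal S_0$ be the space of Schwartz functions all of whose moments vanish. The fractional Laplacian is a bijection of $\mathcal S_0$.

**Proposition 2.** *Let $w$ be an $H$-self-similar white noise, let $\gamma>0$, and suppose that $h=H+\gamma-d\notin\{0,1,2,\dots\}$. There is an almost surely unique tempered process $s$ with Hurst exponent $h$ such that*
$$\langle s,(-\Delta)^{\gamma/2}\varphi\rangle=\langle w,\varphi\rangle\qquad(\varphi\in\mathcal S_0).$$

*Proof.* Take a real radial function $\widehat g\in\mathcal D(\mathbb R^d\setminus\{0\})$ with $\int_0^\infty\widehat g(\rho\xi)\,d\rho/\rho=1$ for $\xi\neq0$. Define $F$ by $\widehat F=|\xi|^{-\gamma}\widehat g$, and set $F_\rho=\rho^{-d}F(\cdot/\rho)$ and
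$$u_\rho=\rho^\gamma\,w*F_\rho=\rho^h\,(w_\rho*F)(\cdot/\rho).$$
Let $j$ be the least nonnegative integer larger than $h$. Let $T$ take the Taylor polynomial at $0$ of degree less than $j$. We claim that
$$s=\int_0^\infty(u_\rho-Tu_\rho)\,\frac{d\rho}{\rho}$$
converges almost surely in $\mathcal S'$. Indeed, with norms taken in $\mathcal H_N$:

- for $\rho\ge1$, the integrand is bounded by $C\rho^{h-j}\|w_\rho\|(1+|x|)^{N+j}$;
- for $\rho\le1$, we have $u_\rho=O(\rho^\gamma)$ in $\mathcal S'$, and the coefficients of $Tu_\rho$ are $O(\rho^{h-|\beta|}\|w_\rho\|)$ with $|\beta|<h$.

Now $\|w_\rho\|\le C\|w_{2^l}\|$ for $\rho\in[2^l,2^{l+1}]$. By Lemma 1, $\sum_{l\in\mathbb Z}2^{-\delta|l|}\|w_{2^l}\|<\infty$ almost surely for each $\delta>0$. This proves the claim.

Replacing $w$ by $w_\lambda$ replaces $s$ by $\lambda^{-h}s(\lambda\,\cdot)$, so $s$ has Hurst exponent $h$. The equation follows from the choice of $g$, since $\mathcal S_0$ annihilates polynomials.

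Two solutions differ by a random polynomial $\sum c_\beta x^\beta$. If both have Hurst exponent $h$, the family $(\lambda^{|\beta|-h}c_\beta)_{\lambda>0}$ is tight for each $\beta$. As $|\beta|\ne h$, this forces $c_\beta=0$. ∎

For a symmetric $\alpha$-stable noise, the condition reads $\gamma-d(1-1/\alpha)\notin\{0,1,2,\dots\}$. It is the condition found in [FAU14], now valid for all $0<\alpha\le2$.

### 4.2 Scaling Limits

A generalized process $X$ is *finitely dependent* if observations whose supports are at distance more than some fixed $r$ are independent. We allow $X$ to be stationary only under $\mathbb Z^d$, which includes the lattice fields $\sum_xX_x\delta_x$.

**Corollary 2.** *Let $X$ be finitely dependent and stationary. Suppose that, for some $a_R>0$ and some nonzero generalized process $w$,*
$$a_R^{-1}\langle X,\varphi(\cdot/R)\rangle\to\langle w,\varphi\rangle$$
*in law as $R\to\infty$, for every $\varphi\in\mathcal D$. Then $w$ is one of the noises of Theorem 2.*

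*Proof.* Independence on disjoint supports passes to the limit. So does stationarity. In the lattice case, we approximate a shift by points of $R^{-1}\mathbb Z^d$ and use the equicontinuity in probability given by the Banach–Steinhaus theorem.

Self-similarity follows from Lamperti's argument [Lam62]. By convergence of types, $a_{\lambda R}/a_R$ has a limit $b(\lambda)\in(0,\infty)$, and $\langle w,\varphi(\cdot/\lambda)\rangle$ has the law of $b(\lambda)\langle w,\varphi\rangle$. The function $b$ is multiplicative and continuous, hence a power of $\lambda$. ∎

Corollary 2 assumes that the limit exists. When all moments are finite, the mechanism of Lemma 5 gives convergence as well, and finite dependence can be relaxed.

Let $X$ be a tempered process, stationary under $\mathbb R^d$, with finite moments of all orders. We say that $X$ has *short-range correlations* if, for every $n\ge2$, there is a smooth function $K_n$ of at most polynomial growth such that, for all Schwartz functions $\varphi_j$,
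$$\kappa(\langle X,\varphi_1\rangle,\dots,\langle X,\varphi_n\rangle)=\int K_n(\xi_1,\dots,\xi_{n-1})\,\widehat\varphi_n(-\xi_1-\dots-\xi_{n-1})\prod_{j<n}\widehat\varphi_j(\xi_j)\,d\xi_j .$$
This holds for finitely dependent processes with all moments. It also holds for point processes whose reduced cumulant measures have finite absolute moments of all orders. The function $K_2$ is even and nonnegative.

**Theorem 3** (Central limit theorem). *Let $X$ have short-range correlations. Suppose that $K_2$ does not vanish to infinite order at $0$, and let $q$ be the first nonzero homogeneous term of its Taylor series, of degree $2m$. Then, for every $\varphi\in\mathcal S$,*
$$R^{m-d/2}\big(\langle X,\varphi(\cdot/R)\rangle-\mathbb E\langle X,\varphi(\cdot/R)\rangle\big)\longrightarrow\mathcal N\Big(0,\int q|\widehat\varphi|^2\Big)$$
*in law as $R\to\infty$.*

*Proof.* The variance converges to the stated value by dominated convergence. Let $k$ be the least nonnegative integer larger than $m-d/2$, and fix $n\ge3$. We extend cumulants to complex test functions by multilinearity.

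Fix $\widehat\varphi_2,\dots,\widehat\varphi_{n-1}\in\mathcal D$, and take $\widehat\varphi_n\in\mathcal D$ equal to $1$ on a sufficiently large ball. If $\widehat\psi$ is smooth and supported in the unit ball, then
$$\kappa(\langle X,\psi\rangle,\langle X,\varphi_2\rangle,\dots,\langle X,\varphi_n\rangle)=\int\widehat\psi\,E,$$
where
$$E(\xi)=\int K_n(\xi,\xi_2,\dots,\xi_{n-1})\prod_{1<j<n}\widehat\varphi_j(\xi_j)\,d\xi_j .$$
By the Cauchy–Schwarz inequality, this cumulant is bounded by a constant times the standard deviation of $\langle X,\psi\rangle$. Therefore
$$\Big|\int\widehat\psi\,E\Big|^2\le C\int|\xi|^{2m}|\widehat\psi|^2.$$
Choose $\widehat\psi=\vartheta\,\overline E\,|\xi|^{-2m}$, where $0\le\vartheta\le1$ is a smooth cutoff supported in the punctured unit ball. Letting $\vartheta$ increase to $1$ gives
$$\int_{|\xi|<1}|E(\xi)|^2|\xi|^{-2m}d\xi<\infty .$$

Since $E$ is smooth, its derivatives of order less than $k$ vanish at $0$. The functions $\widehat\varphi_2,\dots,\widehat\varphi_{n-1}$ are arbitrary, so $K_n$ vanishes to order $k$ along $\{\xi_1=0\}$. By symmetry, the same holds along each $\{\xi_j=0\}$. Every monomial in the Taylor series of $K_n$ at $0$ thus has degree at least $(n-1)k$. For some $N$, we conclude that
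$$|K_n(\xi)|\le C|\xi|^{(n-1)k}(1+|\xi|)^N.$$

A change of variables now gives $\kappa_n(\langle X,\varphi(\cdot/R)\rangle)=O(R^{d-(n-1)k})$. After normalization, the $n$th cumulant is
$$O\big(R^{\,d+k-n(k-m+d/2)}\big).$$
Because $k-m+d/2>0$, it tends to $0$ for all sufficiently large $n$. Theorem 1 completes the proof. ∎

The new range in Theorem 3 is $2m\ge d$, where the variance stays bounded or tends to zero. Two planar examples were previously treated by methods specific to each. One is the infinite Ginibre process, with $m=1$ (see [RV07]). The other is the zero set of the Gaussian entire function, with $m=2$ [ST04], whose correlations are short-range by [NS12]. Theorem 3 shows that, for smooth statistics, their Gaussian fluctuations follow from the decay of correlations.
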